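\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Nef}{Nef}
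\DeclareMathOperator{\Pic}{Pic}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SHS}{\mathrm{SH}^{S^1}}
\newcommand{\Shs}{\mathrm{Sh}_{\Sigma}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\PureS}{\mathrm{Pure}^{S^1}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmProp}{\mathrm{SmProp}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sus}{\Sigma^{\infty}_{+}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Motivic $S^1$-spectra and smooth proper varieties}
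\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haine and Pstr\k{a}gowski described motivic spectra as sheaves on pure motives. We prove that in characteristic zero such a description holds before the projective line is inverted, and that the site can be made geometric: motivic $S^1$-spectra are exactly the presheaves on smooth proper varieties and their naive $\A^1$-homotopies that satisfy blow-up excision. The inverse equivalence is a plain left Kan extension. As an application, we determine which $\A^1$-invariant cohomology theories admit a weight filtration, and give a closed formula for it. The underlying descent theorem, for proper schemes, holds integrally over every noetherian base. We also show that the analogue for motivic spaces is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

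Let $U$ be a smooth complex variety. Deligne's theory of weights \cite{Del} rests on the principle that the cohomology of $U$ is assembled from that of smooth proper varieties. Haine and Pstr\k{a}gowski turned this principle into a theorem about the whole stable motivic category. For a field $k$ of exponential characteristic $e$, let $\Pure(k) \subseteq \SH(k)[1/e]$ be the closure under extensions and retracts of the Thom spectra of virtual bundles on smooth proper varieties. They prove that
\begin{equation}\label{eq:HP}
	\SH(k)[1/e] \simeq \Shs(\Pure(k)) ,
\end{equation}
where the right-hand side consists of the presheaves of spectra that take cofiber sequences to fiber sequences \cite[Theorem 3.3.5]{HP}. From this they obtain weight filtrations on complex orientable cohomology theories.

The equivalence \eqref{eq:HP} has two limitations. First, it only concerns theories with infinitely many $\PP^1$-deloopings. A general $\A^1$-invariant theory with Nisnevich descent is only an object of the $\infty$-category $\SHS(k)$ of \emph{motivic $S^1$-spectra}. Second, the mapping spaces of $\Pure(k)$ are computed in $\SH(k)$. To write down a presheaf on $\Pure(k)$, one must already know how all stable motivic maps act.

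In this paper we remove both limitations over fields of characteristic zero. We now state the results.

\subsection{A geometric description of motivic $S^1$-spectra}

Let $\Sm_k^{\Delta}$ be the \emph{naive $\A^1$-homotopy category}. Its objects are the smooth $k$-varieties, and its mapping spaces are
\[
	\Map(U,X) = |\Hom_k(U \times \Delta^{\bullet}, X)| ,
\]
where $\Delta^n \cong \A^n$ is the algebraic simplex. No Grothendieck topology enters this definition. Let $\SmProp_k^{\Delta}$ be the full subcategory of smooth proper varieties. Write $\PSh^{\bl}(\SmProp_k^{\Delta})$ for the presheaves of spectra on it that vanish on $\emptyset$ and take blow-up squares with smooth center to pullback squares.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
Let $k$ be a field of characteristic zero. Restriction to smooth proper varieties is an equivalence
\[
	\SHS(k) \xrightarrow{\ \sim\ } \PSh^{\bl}(\SmProp_k^{\Delta}) .
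\]
Its inverse is left Kan extension. Thus for every $E \in \SHS(k)$ and every smooth variety $U$,
\[
	E(U) \simeq \colim_{U \to X} E(X) ,
\]
where the colimit runs over the maps in $\Sm_k^{\Delta}$ from $U$ to smooth proper varieties.
\end{theorem}

In other words, a homotopy invariant theory on smooth proper varieties with blow-up excision extends uniquely to an $\A^1$-invariant Nisnevich sheaf on all smooth varieties. One does not have to supply transfers, Gysin maps, Tate twists, or values on normal crossings pairs.

\subsection{Pure sheaves before inverting the projective line}

Let $\PureS(k) \subseteq \SHS(k)$ be the closure under extensions and retracts of the Thom spaces of vector bundles on smooth proper varieties.

\begin{theorem}[\ref{thm:pure}]\label{intro:pure}
Let $k$ be a field of characteristic zero. The functor $E \mapsto \map(-,E)$ is an equivalence
\[
	\SHS(k) \xrightarrow{\ \sim\ } \Shs(\PureS(k)) .
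\]
The same holds for the smaller subcategory generated under extensions and retracts by the suspension spectra of smooth proper varieties.
\end{theorem}

Inverting $\PP^1$ recovers \eqref{eq:HP} in characteristic zero; see Corollary \ref{cor:HP}. The method of \cite{HP} does not apply here. It tensors with the duals of the Thom spectra approximating $\mathrm{MGL}$, and neither these spectra nor their duals are available in $\SHS(k)$. Our proof uses neither duality nor algebraic cobordism.

\subsection{The existence of weight filtrations}

By a \emph{weight filtration} on $E \in \SHS(k)$ we mean a filtration of $E$ by motivic $S^1$-spectra whose value on each smooth proper variety is the Postnikov filtration. This is the normalization used in \cite{HP}.

\begin{theorem}[\ref{thm:weights}]\label{intro:weights}
Let $k$ be a field of characteristic zero. An object $E \in \SHS(k)$ admits a weight filtration if and only if
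\[
	\pi_* E(X) \to \pi_* E(\mathrm{Bl}_Z X) \oplus \pi_* E(Z)
\]
is injective for every closed immersion $Z \subseteq X$ of smooth proper varieties. The filtration is then unique, and
\[
	W_n E(U) \simeq \colim_{U \to X} \tau_{\geq n} E(X) .
\]
\end{theorem}

For Betti cohomology with coefficients in a commutative ring spectrum, the criterion holds exactly when the ring spectrum is complex orientable. So the hypothesis of \cite[Theorem 1.2.1]{HP} is necessary, and we get a formula for the filtration constructed there. See Example \ref{ex:betti}.

\subsection{General bases, and the limits of the results}

The main step toward Theorem \ref{intro:main} needs no resolution of singularities and inverts no primes. For a noetherian scheme $S$, let $\SHS_{\mathrm{cdh}}(S)$ be the $\infty$-category of $\A^1$-invariant presheaves of spectra on separated $S$-schemes of finite type that satisfy Nisnevich and abstract blow-up excision. Let $\Prop_S^{\Delta}$ be the naive $\A^1$-homotopy category of proper $S$-schemes.

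\begin{theorem}[\ref{thm:base}]\label{intro:base}
For every noetherian scheme $S$, left Kan extension identifies the presheaves of spectra on $\Prop_S^{\Delta}$ that satisfy abstract blow-up excision with the localizing subcategory of $\SHS_{\mathrm{cdh}}(S)$ generated by proper $S$-schemes.
\end{theorem}

One cannot also dispense with $S^1$-stabilization: Theorem \ref{intro:main} is false for presheaves of spaces (Proposition \ref{prop:unstable}).

\begin{remark}[positive characteristic]
We do not prove Theorems \ref{intro:main} and \ref{intro:pure} in characteristic $p$, even after inverting $p$, and we do not remove the inversion of $e$ from \eqref{eq:HP}. Either theorem implies that all compact objects of $\SH(k)$ are dualizable, which can fail over an imperfect field \cite[Example 5.16]{AMK}. For perfect fields we leave the question open.
\end{remark}

\subsection{Relation to earlier work}

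Apart from \cite{HP}, the closest precedent is Bondarko's description of effective geometric motives in terms of smooth projective varieties and Suslin complexes of finite correspondences \cite{Bon}. Theorem \ref{intro:main} is a version without transfers, in which blow-up excision has to be imposed as a relation.

The proof of \eqref{eq:HP} builds on work of Bachmann--Kong--Wang--Xu \cite{BKWX}, and through it on the Hopkins--Morel equivalence, which Bachmann and Hopkins recently proved at the characteristic \cite{BH}. Annala and Pstr\k{a}gowski treat $\mathrm{kgl}$-linear theories over Dedekind bases \cite{AP}. The results on weights in these papers are all $\PP^1$-stable.

Guill\'en--Navarro Aznar \cite{GN} and Kuijper \cite{Kui} extend functors with blow-up excision from smooth proper varieties to theories with \emph{compact support}. We use Kuijper's extension to singular proper varieties as an input. Our extension to open varieties is a different one. In \cite{GN}, as in logarithmic motivic theory \cite{BPO}, cohomology without supports is obtained from a theory already defined on normal crossings pairs. The system of all compactifications that we use in place of such pairs is Temkin's relative Riemann--Zariski space \cite{Tem}. For birational invariants, the passage between smooth and smooth proper varieties is due to Kahn and Sujatha \cite{KS}.

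\subsection*{Linear overview}

Section \ref{sec:rec} collects the results we use. In \S\ref{sec:kan} we show that left Kan extension from proper schemes turns blow-up excision into Nisnevich excision, and deduce Theorems \ref{intro:main} and \ref{intro:base}. We prove Theorem \ref{intro:pure} in \S\ref{sec:pure} and Theorem \ref{intro:weights} in \S\ref{sec:weights}. Section \ref{sec:spaces} concerns motivic spaces.

\section{Recollections on excision and motivic $S^1$-spectra}\label{sec:rec}

In \S\ref{sub:squares} we fix terminology and recall the birational geometry we need. In \S\ref{sub:naive} and \S\ref{sub:SHS} we review naive and motivic $\A^1$-homotopy theory.

\subsection{Squares and compactifications}\label{sub:squares}

\begin{notation}
Throughout, $S$ is a noetherian scheme and $k$ is a field of characteristic zero. We write $\Sch_S$ for the category of separated $S$-schemes of finite type and $\Prop_S$ for the full subcategory of proper ones. We write $\Sm_k \subseteq \Sch_k$ and $\SmProp_k \subseteq \Prop_k$ for the smooth objects. Varieties need not be connected. Presheaves take values in spectra unless we say otherwise. Closures of subschemes are scheme-theoretic.
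\end{notation}

\begin{definition}
Consider cartesian squares
\[
\begin{tikzcd}
	D \arrow[r] \arrow[d] & U' \arrow[d, "f"] \\
	Z \arrow[r] & U
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
	V \smallsetminus p^{-1}(Z) \arrow[r] \arrow[d] & V \arrow[d, "p"] \\
	U \smallsetminus Z \arrow[r] & U
\end{tikzcd}
\]
with $Z \subseteq U$ a closed subscheme. The left one is an \emph{abstract blow-up square} if $f$ is proper and an isomorphism over $U \smallsetminus Z$. It is a \emph{smooth blow-up square} if $U$ and $Z$ are smooth over $k$ and $f$ is the blow-up of $Z$; we allow $Z$ to contain components of $U$. The right one is a \emph{Nisnevich square} if $p$ is \'etale and $p^{-1}(Z) \to Z$ is an isomorphism.

A presheaf satisfies \emph{excision} for a class of squares if it vanishes on $\emptyset$ and takes these squares to pullbacks. \emph{Blow-up excision} refers to abstract blow-up squares on $\Sch_S$ and $\Prop_S$, and to smooth blow-up squares on $\Sm_k$ and $\SmProp_k$. We indicate it by the symbol $\PSh^{\bl}$.
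\end{definition}

\begin{observation}\label{obs:colimits}
In spectra, pullback squares are pushout squares. Hence every excision property is preserved by arbitrary colimits of presheaves.
\end{observation}

\begin{recollection}[compactifications]\label{rec:RG}
A \emph{compactification} of $U \in \Sch_S$ is a proper $S$-scheme containing $U$ as a schematically dense open. Compactifications exist by Nagata's theorem \cite[Tag 0F41]{Stacks}, and blowing up a center disjoint from $U$ yields another one. We use the following theorem of Raynaud--Gruson \cite[Tag 081T]{Stacks}.
\begin{enumerate}
	\item If $Y \to X$ is a proper morphism of noetherian schemes that is an isomorphism over an open $O \subseteq X$, then some blow-up of $X$ with center disjoint from $O$ factors through $Y$.
\end{enumerate}
Applying this to the closure of a graph gives:
\begin{enumerate}
	\item[(2)] If $O$ is open in $X \in \Sch_S$, then any morphism from $O$ to a proper $S$-scheme extends to a blow-up of $X$ with center disjoint from $O$.
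\end{enumerate}
\end{recollection}

\begin{recollection}[{\cite[Theorem 1.1]{Kui}}]\label{rec:Kuijper}
Restriction is an equivalence $\PSh^{\bl}(\Prop_k) \simeq \PSh^{\bl}(\SmProp_k)$. The reference works with reduced schemes; a presheaf on those is extended by evaluating it on the reduction.
\end{recollection}

\subsection{The naive homotopy category}\label{sub:naive}

\begin{recollection}\label{rec:naive}
Let $\cB$ be $\Sch_S$ or $\Sm_k$. The $\A^1$-invariant presheaves on $\cB$, of spaces or of spectra, are closed under limits and colimits. The localization onto them is the Suslin construction
\[
	(L_{\A^1}E)(U) = |E(U \times \Delta^{\bullet})| .
\]
For a full subcategory $\cA \subseteq \cB$, let $\cA^{\Delta}$ be the $\infty$-category spanned by the presheaves of spaces $L_{\A^1}X$ with $X \in \cA$. Its mapping spaces are those of the introduction, and $\cA \to \cA^{\Delta}$ preserves finite products.

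The objects of $\cB^{\Delta}$ corepresent the evaluation functors on $\A^1$-invariant presheaves. These functors preserve colimits and are jointly conservative. By \cite[Corollary 5.1.6.11]{HTT}, restriction therefore identifies $\PSh(\cB^{\Delta})$ with the $\A^1$-invariant presheaves on $\cB$. Under this identification, left Kan extension along $\cB \to \cB^{\Delta}$ is $L_{\A^1}$.

We say that a presheaf on $\cA^{\Delta}$ satisfies an excision property if its restriction to $\cA$ does.
\end{recollection}

\subsection{Motivic $S^1$-spectra}\label{sub:SHS}

\begin{recollection}\label{rec:SHS}
The $\infty$-category $\SHS(k) \subseteq \PSh(\Sm_k^{\Delta})$ consists of the presheaves satisfying Nisnevich excision. We write $\Sus U$ for the object corepresenting evaluation at $U$, and $T$ for the reduced suspension spectrum of $\PP^1$. The following facts are due to Morel--Voevodsky \cite[\S3, 2.17, 2.23, 2.29, 2.30]{MV}.
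\begin{enumerate}
	\item The Thom space of a vector bundle $V$ on $X$ sits in a cofiber sequence
	\[
		\Sus \PP(V) \to \Sus \PP(V \oplus \cO) \to \Th_X(V) ,
	\]
	and $\Th_X(V \oplus \cO) \simeq T \otimes \Th_X(V)$.
	\item For a closed immersion $Z \subseteq U$ in $\Sm_k$ with normal bundle $N$, the cofiber of $\Sus (U \smallsetminus Z) \to \Sus U$ is $\Th_Z(N)$.
	\item Every object of $\SHS(k)$ satisfies blow-up excision.
\end{enumerate}
Moreover, $\SH(k)$ is the colimit, in presentable $\infty$-categories and left adjoints, of the sequence of functors $T \otimes (-) \colon \SHS(k) \to \SHS(k)$ \cite[\S2]{Rob}.
\end{recollection}

The next lemma is standard; compare \cite{Rio}.

\begin{lemma}\label{lem:generation}
An object of $\SHS(k)$ that vanishes on smooth proper varieties is zero.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be the thick subcategory generated by the $\Sus X$ with $X$ smooth and proper. It is closed under $T \otimes (-)$, since $T$ is a retract of $\Sus \PP^1$. We show that $\Sus U \in \mathcal{T}$ by induction on $\dim U$. Choose a smooth compactification $X$ of $U$ \cite{Hir}. Filter $X \smallsetminus U$ by closed subsets whose successive differences are smooth with trivial normal bundle. By Recollection \ref{rec:SHS}, the cofiber of $\Sus U \to \Sus X$ is a finite extension of objects $T^{\otimes c} \otimes \Sus Z$ with $\dim Z < \dim U$. These lie in $\mathcal{T}$.
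\end{proof}

\section{Left Kan extension from proper schemes}\label{sec:kan}

In \S\ref{sub:compactify} we show that abstract blow-up squares have enough compactifications. In \S\ref{sub:descent} we use this to prove excision for left Kan extensions, and in \S\ref{sub:homotopy} we bring in $\A^1$-homotopies.

\subsection{Compactifying abstract blow-up squares}\label{sub:compactify}

Taking closures does not turn an abstract blow-up square into a proper one. The resulting square need not be cartesian, and its right-hand map need not be an isomorphism away from the center. Both defects can be repaired if the center is allowed to acquire components at infinity.

\begin{lemma}\label{lem:compactify}
Let $Q$ be an abstract blow-up square in $\Sch_S$. Every morphism from $Q$ to a commutative square $P$ in $\Prop_S$ factors through an abstract blow-up square in $\Prop_S$.
\end{lemma}

\begin{proof}
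Write $Q = (D, Z, U', U)$ and $P = (P_D, P_Z, P_{U'}, P_U)$. We construct maps
\[
	Q \to Q_2 \to Q_1 \to Q_0 \to P
\]
with $Q_2$ an abstract blow-up square of proper schemes.

\emph{Step 0: taking closures.} By Recollection \ref{rec:RG}(2), there is a compactification $X$ of $U$ to which $U \to P_U$ extends. The map $Z \to P_Z$ extends to a blow-up of the closure $\overline{Z} \subseteq X$, with center disjoint from $Z = \overline{Z} \cap U$. Blowing up $X$ in the same center replaces $\overline{Z}$ by this blow-up. So we may assume that $Z \to P_Z$ extends to $\overline{Z}$.

In the same way, choose a compactification $X'$ of $U'$ such that $U' \to X \times_S P_{U'}$ extends to $X'$ and $D \to P_D$ extends to $\overline{D} \subseteq X'$. The open immersion $U' \to X' \times_X U$ is schematically dense. It is also proper, because $U' \to U$ is, so it is an isomorphism. Put $Q_0 = (\overline{D}, \overline{Z}, X', X)$. The extended maps form a morphism of squares $Q_0 \to P$, since the required identities hold on schematically dense opens and the targets are separated.

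\emph{Step 1: making the square cartesian.} Let $I \subseteq \cO_X$ and $J \subseteq \cO_{X'}$ be the ideals of $\overline{Z}$ and $\overline{D}$. The coherent sheaf $J / I\cO_{X'}$ vanishes on $U'$. Hence it is annihilated by some ideal $L \subseteq \cO_X$ with vanishing locus $X \smallsetminus U$. The ideal $H = I + L$ is trivial on $U$ and satisfies
\begin{equation}\label{eq:HJ}
	I \subseteq H \qquad \text{and} \qquad HJ \subseteq I \cO_{X'} .
\end{equation}
Let $X_1$ and $X_1'$ be the blow-ups of $X$ and $X'$ in $H$ and $H\cO_{X'}$. They are compactifications of $U$ and $U'$, and there is an induced map $X_1' \to X_1$. Since $H\cO_{X_1}$ is invertible, we have $I \cO_{X_1} = H I_1$ for a unique ideal $I_1 \subseteq \cO_{X_1}$. This ideal contains $I\cO_{X_1}$ and agrees with $I$ on $U$. Cancelling the invertible ideal $H \cO_{X_1'}$ from \eqref{eq:HJ} gives
\[
	J \cO_{X_1'} \subseteq I_1 \cO_{X_1'} .
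\]
Thus $Z_1 = V(I_1)$ maps to $\overline{Z}$, and $D_1 = Z_1 \times_{X_1} X_1'$ maps to $\overline{D}$. The cartesian square $Q_1 = (D_1, Z_1, X_1', X_1)$ maps to $Q_0$ and restricts to $Q$ over $U$.

\emph{Step 2: making the map an isomorphism away from the center.} Let $O = X_1 \smallsetminus Z_1$. The proper morphism $X_1' \times_{X_1} O \to O$ is an isomorphism over $O \cap U = U \smallsetminus Z$. By Recollection \ref{rec:RG}(1), there is a closed subscheme $C \subseteq O$, disjoint from $U$, such that the blow-up $O_2 \to O$ of $C$ lifts to $X_1'$. The closure $\overline{C} \subseteq X_1$ is still disjoint from the open set $U$.

Let $X_2$ be the blow-up of $X_1$ in $\overline{C}$, and let $Z_2 = Z_1 \times_{X_1} X_2$, so that $X_2 \smallsetminus Z_2 = O_2$. Let $X_2'$ be the closure of $U'$ in $X_1' \times_{X_1} X_2$, and let $D_2 = Z_2 \times_{X_2} X_2'$. The square $Q_2 = (D_2, Z_2, X_2', X_2)$ maps to $Q_1$ and restricts to $Q$ over $U$.

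The lift is a section of the separated morphism $X_1' \times_{X_1} O_2 \to O_2$, hence a closed immersion. Since $U \smallsetminus Z$ is schematically dense in $O_2$, the image of this section is the closure of $U' \smallsetminus D$, which is $X_2' \times_{X_2} O_2$. Therefore $X_2' \to X_2$ is an isomorphism over $O_2$, and $Q_2$ is an abstract blow-up square.
\end{proof}

\subsection{From blow-up excision to Nisnevich excision}\label{sub:descent}

\begin{notation}
For a presheaf $F$ on $\Prop_S$, write $\widehat{F}$ for its left Kan extension to $\Sch_S$:
\[
	\widehat{F}(U) = \colim_{X \in ((\Prop_S)_{U/})^{\op}} F(X) .
\]
The colimit is filtered, because $(\Prop_S)_{U/}$ has finite limits. The restriction of $\widehat{F}$ to $\Prop_S$ is $F$.
\end{notation}

\begin{proposition}\label{prop:abstract}
If $F \in \PSh^{\bl}(\Prop_S)$, then $\widehat{F}$ satisfies blow-up excision.
\end{proposition}

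\begin{proof}
We have $\widehat{F}(\emptyset) = F(\emptyset) = 0$. Let $Q$ be an abstract blow-up square in $\Sch_S$, and let $\cJ$ be the category of morphisms $Q \to P$ to commutative squares in $\Prop_S$. It has finite limits, so it is cofiltered.

For a vertex $v$, the evaluation functor $\cJ \to (\Prop_S)_{Q_v/}$ has a right adjoint. This adjoint takes $Y$ to the square with $Y$ at the vertices that map to $v$, and $S$ at the others. Left adjoints are coinitial, so
\[
	\widehat{F}(Q) \simeq \colim_{P \in \cJ^{\op}} F(P)
\]
as squares of spectra. By Lemma \ref{lem:compactify}, every object of $\cJ$ receives a map from an abstract blow-up square. As $\cJ$ is cofiltered, these squares span a coinitial subcategory. Hence $\widehat{F}(Q)$ is a colimit of pullback squares.
\end{proof}

\begin{proposition}\label{prop:nisnevich}
If $F \in \PSh^{\bl}(\Prop_S)$, then $\widehat{F}$ satisfies Nisnevich excision.
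\end{proposition}

\begin{proof}
Let $p \colon V \to U$ and $Z \subseteq U$ define a Nisnevich square, and identify $p^{-1}(Z)$ with $Z$. Let $M$ be the set of coherent ideals $I \subseteq \cO_U$ whose vanishing locus is $Z$ as a set. Write $U_I$ for the blow-up of $I$. Declare $I \leq I'$ if $I \cO_{U_{I'}}$ is invertible. Taking products of ideals shows that $M$ is directed, and the $U_I$ form an inverse system. By flatness, $V_I = V \times_U U_I$ is the blow-up of $I\cO_V$.

We claim that for each proper $S$-scheme $X$ the restriction maps
\[
	\colim_{I \in M} \Hom_S(U_I, X) \to \Hom_S(U \smallsetminus Z, X) , \qquad
	\colim_{I \in M} \Hom_S(V_I, X) \to \Hom_S(V \smallsetminus Z, X)
\]
are bijective. They are injective because the complement of an exceptional divisor is schematically dense. The first is surjective by Recollection \ref{rec:RG}(2), after multiplying the ideal of the center by that of $Z$. The same argument works for the second. Indeed, $p$ is an isomorphism over each infinitesimal neighborhood of $Z$, so every coherent ideal of $\cO_V$ with vanishing locus $Z$ has the form $I \cO_V$ with $I \in M$.

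The presheaf $\widehat{F}$ is a colimit of shifts of presheaves represented by proper schemes. So the claim gives
\begin{equation}\label{eq:continuity}
	\colim_{I \in M} \widehat{F}(U_I) \simeq \widehat{F}(U \smallsetminus Z)
	\qquad \text{and} \qquad
	\colim_{I \in M} \widehat{F}(V_I) \simeq \widehat{F}(V \smallsetminus Z) .
\end{equation}
Now consider the diagram of cartesian squares
\[
\begin{tikzcd}
	Z \times_U U_I \arrow[r] \arrow[d] & V_I \arrow[r] \arrow[d] & U_I \arrow[d] \\
	Z \arrow[r] & V \arrow[r] & U .
\end{tikzcd}
\]
The left square and the outer rectangle are abstract blow-up squares. By Proposition \ref{prop:abstract}, $\widehat{F}$ takes both to pullbacks. Hence it takes the right square to a pullback. We conclude by passing to the colimit over $M$ and applying \eqref{eq:continuity}.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $F \in \PSh^{\bl}(\SmProp_k)$, then the left Kan extension of $F$ to $\Sm_k$ satisfies blow-up excision and Nisnevich excision.
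\end{corollary}

\begin{proof}
By Recollection \ref{rec:Kuijper}, $F$ is the restriction of some $F' \in \PSh^{\bl}(\Prop_k)$. Let $U$ be smooth. By Recollection \ref{rec:RG}(2) and resolution of singularities, every map from $U$ to a proper variety factors through a smooth compactification of $U$. So $(\SmProp_k)_{U/}$ is coinitial in the cofiltered category $(\Prop_k)_{U/}$. The left Kan extension of $F$ is therefore the restriction of $\widehat{F'}$ to $\Sm_k$. Now apply Propositions \ref{prop:abstract} and \ref{prop:nisnevich}.
\end{proof}

\subsection{Homotopy invariant presheaves}\label{sub:homotopy}

\begin{notation}
Let $\cA \subseteq \cB$ be either $\Prop_S \subseteq \Sch_S$ or $\SmProp_k \subseteq \Sm_k$. We have a commutative square
\[
\begin{tikzcd}
	\cA \arrow[r, "i"] \arrow[d, "u"'] & \cB \arrow[d] \\
	\cA^{\Delta} \arrow[r, "j"'] & \cB^{\Delta}
\end{tikzcd}
\]
with $i$ and $j$ fully faithful. We write $(-)^*$ for restriction of presheaves and $(-)_!$ for left Kan extension.
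\end{notation}

\begin{proposition}\label{prop:key}
If $F \in \PSh^{\bl}(\cA^{\Delta})$, then $j_! F$ satisfies blow-up excision and Nisnevich excision.
\end{proposition}

\begin{proof}
Call a presheaf on $\cB$ \emph{good} if it has both excision properties. First let $G \in \PSh^{\bl}(\cA)$. Then $i_! G$ is good by \S\ref{sub:descent}. Both classes of squares are stable under products with $\Delta^n$. So Recollection \ref{rec:naive} and Observation \ref{obs:colimits} show that
\[
	j_! u_! G \simeq L_{\A^1} i_! G
\]
is good. Since $j$ is fully faithful, the restriction of $j_! u_! G$ to $\cA$ is $u^* u_! G$. Hence $u^* u_!$ preserves $\PSh^{\bl}(\cA)$.

The functor $u^*$ preserves colimits, and it is conservative because $u$ is essentially surjective. The bar resolution of $F$ splits after applying $u^*$, so
\[
	F \simeq \colim_{[n] \in \Delta^{\op}} u_! (u^* u_!)^n u^* F .
\]
By induction, each $(u^* u_!)^n u^* F$ lies in $\PSh^{\bl}(\cA)$. Thus $j_! F$ is a colimit of good presheaves, and so it is good.
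\end{proof}

\begin{theorem}\label{thm:base}
Let $S$ be a noetherian scheme. Left Kan extension restricts to a fully faithful functor
\[
	j_! \colon \PSh^{\bl}(\Prop_S^{\Delta}) \to \SHS_{\mathrm{cdh}}(S) .
\]
Its essential image is the localizing subcategory generated by the $\Sus X$ with $X$ proper over $S$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, the adjunction $j_! \dashv j^*$ restricts to these subcategories. The functor $j_!$ is fully faithful because $j$ is. The source is generated under colimits and shifts by the objects corepresenting evaluation at proper schemes $X$. By adjunction, $j_!$ takes these to the objects $\Sus X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero. Left Kan extension and restriction are inverse equivalences
\[
	j_! \colon \PSh^{\bl}(\SmProp_k^{\Delta}) \rightleftarrows \SHS(k) \colon j^* .
\]
\end{theorem}

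\begin{proof}
The adjunction $j_! \dashv j^*$ restricts to these subcategories by Proposition \ref{prop:key} and Recollection \ref{rec:SHS}(3). The left adjoint is fully faithful, and the right adjoint is conservative by Lemma \ref{lem:generation}.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $\cE$ be a presentable stable $\infty$-category. Composition with $\Sus$ identifies colimit-preserving functors $\SHS(k) \to \cE$ with functors $\SmProp_k^{\Delta} \to \cE$ that take $\emptyset$ to $0$ and smooth blow-up squares to pushouts.
\end{corollary}

\begin{proof}
The $\infty$-category $\PSh(\SmProp_k^{\Delta})$ is the free presentable stable $\infty$-category on $\SmProp_k^{\Delta}$, and $\PSh^{\bl}(\SmProp_k^{\Delta})$ is its localization imposing the stated relations. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Motivic $S^1$-spectra as sheaves on pure motives}\label{sec:pure}

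In \S\ref{sub:criterion} we give a formal criterion for a stable $\infty$-category to consist of the sheaves on a subcategory. In \S\ref{sub:puresheaves} we verify it using Corollary \ref{cor:universal}.

\subsection{A recognition criterion}\label{sub:criterion}

\begin{notation}\label{not:P}
Let $\cC$ be a presentable stable $\infty$-category. Let $\cP \subseteq \cC$ be an essentially small full subcategory that contains $0$ and is closed under extensions and retracts. A \emph{cofiber sequence in $\cP$} is a cofiber sequence of $\cC$ with all three terms in $\cP$. Write $\Shs(\cP)$ for the presheaves on $\cP$ that vanish on $0$ and take these sequences to fiber sequences.

Let $y(A) \in \Shs(\cP)$ corepresent evaluation at $A$. By construction, $y$ is the universal functor from $\cP$ to a presentable stable $\infty$-category that preserves cofiber sequences. In particular, the inclusion of $\cP$ extends to a colimit-preserving functor
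\[
	\Phi \colon \Shs(\cP) \to \cC
\]
with right adjoint $E \mapsto \map(-,E)$.
\end{notation}

The next lemma is a form of Klemenc's Gabriel--Quillen embedding theorem \cite{Kle}. We include the short proof.

\begin{lemma}\label{lem:GQ}
The functor $y$ is fully faithful, and its essential image is closed under extensions and retracts.
\end{lemma}

\begin{proof}
Call a map in $\cP$ a \emph{cover} if its fiber lies in $\cP$. Since $\cP$ is closed under extensions, covers are stable under composition and pullback. By \cite[Proposition 2.5, Theorem 2.8]{Pst}, the objects of $\Shs(\cP)$ are the additive sheaves for the resulting topology, and sheafification preserves additivity. So $y(A)$ is the sheafification of $\tau_{\geq 0}\map(-,A)$.

The presheaf $\map(-,A)$ is already a sheaf. Hence the cofiber of $y(A) \to \map(-,A)$ is the sheafification of $\tau_{\leq -1}\map(-,A)$. A map $B \to \Sigma A$ with $B \in \cP$ vanishes on its own fiber, which is a cover of $B$. So this sheafification has homotopy only in degrees $\leq -2$. It follows that
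\[
	\Phi \colon \pi_n \map(y(B), y(A)) \to \pi_n \map(B,A)
\]
is bijective for $n \geq -1$. The range $n \geq 0$ gives full faithfulness. The case $n = -1$ shows that every map $y(B) \to \Sigma y(A)$ is the boundary map of the image of a cofiber sequence in $\cP$. This gives closure under extensions. Closure under retracts holds because $\cP$ is idempotent complete.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Psi \colon \cC \to \Shs(\cP)$ be a colimit-preserving functor with $\Phi\Psi \simeq \id$. Let $\cQ \subseteq \cP$ consist of the objects $A$ such that $\Psi(A)$ is in the essential image of $y$.
\begin{enumerate}
	\item The subcategory $\cQ$ is closed under extensions and retracts.
	\item If $A \to B \to C$ is a cofiber sequence in $\cP$ with $A, B \in \cQ$, then $C \in \cQ$.
	\item If $\cQ = \cP$, then $\Phi$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{lem:GQ}. By the same lemma, $\Psi|_{\cQ} \simeq y \circ g$ for a functor $g \colon \cQ \to \cP$. Applying $\Phi$ shows that $g$ is equivalent to the inclusion, so $\Psi|_{\cQ} \simeq y|_{\cQ}$ as functors. In (2), $\Psi(C)$ is therefore the cofiber of $y(A) \to y(B)$, which is $y(C)$. In (3), we get $\Psi \Phi y \simeq \Psi|_{\cP} \simeq y$, and so $\Psi\Phi \simeq \id$ by the universal property of $y$.
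\end{proof}

\subsection{Pure sheaves}\label{sub:puresheaves}

\begin{theorem}\label{thm:pure}
Let $k$ be a field of characteristic zero. Let $\cP$ be either $\PureS(k)$, or the closure under extensions and retracts of the $\Sus X$ with $X$ smooth and proper. Then
\[
	\Phi \colon \Shs(\cP) \to \SHS(k)
\]
is an equivalence.
\end{theorem}

\begin{proof}
In both cases $\cP$ contains $\Sus X = \Th_X(0)$ for $X$ smooth and proper. By Recollection \ref{rec:SHS}(3), a smooth blow-up square $(D,Z,X',X)$ in $\SmProp_k$ gives a cofiber sequence
\[
	\Sus D \to \Sus Z \oplus \Sus X' \to \Sus X
\]
in $\cP$. Thus $y \circ \Sus \colon \SmProp_k^{\Delta} \to \Shs(\cP)$ takes $\emptyset$ to $0$ and smooth blow-up squares to pushouts. By Corollary \ref{cor:universal}, it extends to a colimit-preserving functor $\Psi \colon \SHS(k) \to \Shs(\cP)$. We have $\Phi \Psi \Sus \simeq \Sus$ on $\SmProp_k^{\Delta}$, so the same corollary gives $\Phi \Psi \simeq \id$.

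The subcategory $\cQ$ of Lemma \ref{lem:criterion} contains $\Sus X$ for every smooth proper $X$. If $\cP = \PureS(k)$, it also contains the Thom spaces, by Recollection \ref{rec:SHS}(1) and Lemma \ref{lem:criterion}(2). In both cases Lemma \ref{lem:criterion}(1) gives $\cQ = \cP$, and Lemma \ref{lem:criterion}(3) applies.
\end{proof}

We now check that this refines the theorem of Haine and Pstr\k{a}gowski.

\begin{corollary}[{\cite[Theorem 3.3.5]{HP}} in characteristic zero]\label{cor:HP}
The functor $\Phi \colon \Shs(\Pure(k)) \to \SH(k)$ is an equivalence.
\end{corollary}

\begin{proof}
Let $\sigma_n \colon \SHS(k) \to \SH(k)$, for $n \geq 0$, be the colimit cocone of Recollection \ref{rec:SHS}. The functor $T \otimes (-)$ preserves $\PureS(k)$, and $\sigma_n$ takes $\PureS(k)$ into $\Pure(k)$. By Theorem \ref{thm:pure}, a colimit-preserving functor out of $\SH(k)$ is the same as a compatible sequence of functors out of $\PureS(k)$ that preserve cofiber sequences. The sequence $y \circ \sigma_n$ thus defines $\Psi \colon \SH(k) \to \Shs(\Pure(k))$ with $\Phi\Psi \simeq \id$. The subcategory $\cQ$ of Lemma \ref{lem:criterion} contains each $\sigma_n(\PureS(k))$. It remains to show that it contains $\Th_X(\eta)$ for $X$ smooth proper and $\eta \in K_0(X)$.

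Suppose that $X$ is projective. For a vector bundle $W$ and $m \gg 0$, there are exact sequences of vector bundles
\[
	0 \to W \to \cO(m)^{a} \to W' \to 0 \qquad \text{and} \qquad 0 \to K \to \cO^{b} \to \cO(m) \to 0 .
\]
Then $-[W] = [W'] + a[K] - ab$. So every $\eta$ has the form $[V] - n$, and $\Th_X(\eta) \simeq \sigma_n \Th_X(V)$ lies in $\cQ$.

A general $X$ becomes projective after finitely many blow-ups in nowhere dense smooth centers, by Chow's lemma and \cite{Hir}. For each such blow-up, cdh descent \cite[Proposition 6.24, Corollary 6.25]{Hoy} gives a cofiber sequence
\[
	\Th_D(\eta) \to \Th_Z(\eta) \oplus \Th_{X'}(\eta) \to \Th_X(\eta) .
\]
We conclude by Lemma \ref{lem:criterion}(2) and induction on $\dim X$ and on the number of blow-ups.
\end{proof}

\section{Weight filtrations on motivic $S^1$-spectra}\label{sec:weights}

In \S\ref{sub:existence} we characterize the theories that have a weight filtration. In \S\ref{sub:examples} we treat Betti cohomology and invariants with values in abelian groups.

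\subsection{Existence and uniqueness}\label{sub:existence}

\begin{definition}
A \emph{weight filtration} on $E \in \SHS(k)$ is a diagram
\[
	\cdots \to W_{n+1}E \to W_n E \to \cdots \to E
\]
in $\SHS(k)$ such that $W_nE(X) \to E(X)$ is an $n$-connective cover for all $n \in \ZZ$ and all smooth proper $X$.
\end{definition}

\begin{theorem}\label{thm:weights}
For $E \in \SHS(k)$, the following are equivalent:
\begin{enumerate}
	\item The object $E$ admits a weight filtration.
	\item For every smooth blow-up square $(D,Z,X',X)$ in $\SmProp_k$, the map $\pi_*E(X) \to \pi_*E(X') \oplus \pi_*E(Z)$ is injective.
\end{enumerate}
In this case the weight filtration is unique, it is given by $W_* E \simeq j_! \tau_{\geq *} j^* E$, and it is exhaustive and complete.
\end{theorem}

\begin{proof}
A weight filtration restricts on $\SmProp_k^{\Delta}$ to the objectwise Postnikov filtration $\tau_{\geq *} j^* E$. By Theorem \ref{thm:main}, one exists if and only if every $\tau_{\geq n} j^* E$ satisfies blow-up excision, and it is then unique and given by the stated formula. The fiber sequence
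\[
	E(X) \to E(X') \oplus E(Z) \to E(D)
\]
is preserved by $\tau_{\geq n}$ if and only if the boundary map $\pi_n E(D) \to \pi_{n-1}E(X)$ vanishes. Condition (2) says that this holds for all $n$.

The filtration is exhaustive because $j_!$ preserves colimits. Each $W_nE(U)$ is a colimit of $n$-connective spectra, hence $n$-connective. So $\lim_n W_nE(U) = 0$.
\end{proof}

\subsection{Examples}\label{sub:examples}

\begin{example}[Betti cohomology]\label{ex:betti}
Let $k = \CC$, let $A$ be a commutative ring spectrum, and let $E(U) = A^{U(\CC)}$. If $A$ is complex orientable, apply the filtered Betti realization of \cite[Theorem 1.2.1]{HP} to the dual of $\Sus U$ in $\SH(\CC)$. As $U$ varies, this gives a weight filtration on $E$. By uniqueness,
\[
	W_n \mathrm{Be}((\Sus U)^{\vee}; A) \simeq \colim_{U \to X} \tau_{\geq n} \big( A^{X(\CC)} \big) ,
\]
with the colimit as in Theorem \ref{intro:main}.

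Conversely, suppose that $E$ has a weight filtration. Blow up a point of $X = (\PP^1)^n$. The boundary map of this square is the composite
\[
	\widetilde{A}^{*}(\CC\PP^{n-1}) \to \widetilde{A}^{*}(S^{2n-1}) \cong \widetilde{A}^{*+1}(S^{2n}) \to \widetilde{A}^{*+1}(X(\CC)) ,
\]
induced by the Hopf map and by the collapse onto a ball around the point. The composite vanishes by Theorem \ref{thm:weights}. The last map is injective, because the top cell of a product of spheres splits off stably. So the first map vanishes, and $\widetilde{A}^*(\CC\PP^n) \to \widetilde{A}^*(\CC\PP^{n-1})$ is surjective for all $n$. Hence the unit class in $\widetilde{A}^2(\CC\PP^1)$ extends to $\CC\PP^{\infty}$, and $A$ is complex orientable.
\end{example}

For invariants with values in abelian groups, no higher coherences have to be checked.

\begin{corollary}
Let $H$ be a presheaf of abelian groups on $\SmProp_k$ with $H(\emptyset) = 0$. Assume that:
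\begin{enumerate}
	\item For $X, Y \in \SmProp_k$ and $f \colon X \times \A^1 \to Y$, we have $f_0^* = f_1^*$.
	\item For every smooth blow-up square, $0 \to H(X) \to H(X') \oplus H(Z) \to H(D) \to 0$ is exact.
\end{enumerate}
Then $H$, placed in degree zero, extends uniquely to a motivic $S^1$-spectrum.
\end{corollary}

\begin{proof}
By (1), $H$ factors uniquely through the homotopy category of $\SmProp_k^{\Delta}$. By (2), the resulting presheaf of spectra satisfies blow-up excision. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Motivic spaces}\label{sec:spaces}

The proof of Theorem \ref{thm:main} uses stability through Observation \ref{obs:colimits}. In \S\ref{sub:counter} we show that stability cannot be dropped. In \S\ref{sub:loop} we record an unstable consequence that does hold.

\subsection{A counterexample}\label{sub:counter}

\begin{proposition}\label{prop:unstable}
For $X$ smooth and proper, let $\Nef(X) \subseteq \Pic(X)$ be the set of nef line bundles. Then $\Nef$ is a presheaf of sets on $\SmProp_k^{\Delta}$ that takes $\emptyset$ to a point and smooth blow-up squares to pullbacks. It is not the restriction of any $\A^1$-invariant Nisnevich sheaf of spaces on $\Sm_k$.
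\end{proposition}

\begin{proof}
The functor $\Pic$ is $\A^1$-invariant on $\Sm_k$ and takes smooth blow-up squares in $\SmProp_k$ to pullbacks of sets. Nefness is preserved by pullback and is detected on the proper surjection $X' \sqcup Z \to X$. This proves the first claim.

Suppose that a motivic space $G$ restricts to $\Nef$. Then $G(k)$ is contractible, so $G$ is pointed and $\Nef(\PP^1) = [\PP^1, G]_*$. This set is a group, since $\PP^1 \simeq \Sigma \mathbb{G}_m$. Let $x$ be the class of $\cO(1)$. Composition with $x$ is a group homomorphism $[\PP^1,\PP^1]_* \to [\PP^1,G]_*$. By a theorem of Cazanave \cite{Caz}, for $d \geq 0$ the $d$-fold sum of the identity in $[\PP^1,\PP^1]_*$ is represented by a rational function of degree $d$. So $x^d = \cO(d)$. The powers $x^d$ with $d \geq 0$ are thus distinct and exhaust the group. Then $x$ has no inverse, a contradiction.
\end{proof}

\subsection{Infinite loop spaces}\label{sub:loop}

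\begin{proposition}\label{prop:loop}
Let $E \in \SHS(k)$ take connective values on smooth proper varieties. Then the presheaf of spaces $\Omega^{\infty}E$ on $\Sm_k^{\Delta}$ is left Kan extended from $\SmProp_k^{\Delta}$. In particular, the motivic space $\Omega^{\infty}E$ is a colimit of smooth proper varieties.
\end{proposition}

\begin{proof}
The $\infty$-category $(\SmProp_k^{\Delta})_{U/}$ has finite products, so the colimit computing $E(U)$ in Theorem \ref{intro:main} is sifted. The functor $\Omega^{\infty}$ preserves sifted colimits of connective spectra \cite[Proposition 1.4.3.9]{HA}.
\end{proof}

\begin{example}
The motivic cohomology groups $H^p(X, \ZZ(n))$ of a smooth variety vanish for $p > 2n$. So Proposition \ref{prop:loop} applies to the motivic Eilenberg--MacLane spaces $K(\ZZ(n), m)$ with $m \geq 2n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMK} \emph{Additive motivic K-theory}, preprint, arXiv:2612.32192.

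\bibitem{AP} T. Annala and P. Pstr\k{a}gowski, \emph{A note on weight filtrations at the characteristic}, arXiv:2502.19626.

\bibitem{BH} T. Bachmann and M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BKWX} T. Bachmann, H. J. Kong, G. Wang, and Z. Xu, \emph{The Chow $t$-structure on the $\infty$-category of motivic spectra}, Ann. of Math. 195 (2022).

\bibitem{BPO} F. Binda, D. Park, and P. A. {\O}stv{\ae}r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque 433 (2022).

\bibitem{Bon} M. V. Bondarko, \emph{Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu 8 (2009).

\bibitem{Caz} C. Cazanave, \emph{Algebraic homotopy classes of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

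\bibitem{GN} F. Guill\'en and V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002).

\bibitem{HP} P. J. Haine and P. Pstr\k{a}gowski, \emph{Spectral weight filtrations}, arXiv preprint, 2023.

\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964).

\bibitem{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem{KS} B. Kahn and R. Sujatha, \emph{A few localisation theorems}, Homology Homotopy Appl. 9 (2007).

\bibitem{Kle} J. Klemenc, \emph{The stable hull of an exact $\infty$-category}, Homology Homotopy Appl. 24 (2022).

\bibitem{Kui} J. Kuijper, \emph{A descent principle for compactly supported extensions of functors}, arXiv:2204.08968.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

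\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{Rio} J. Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem{Rob} M. Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tem} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).

\end{thebibliography}

\end{document}
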